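\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{enumerate}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\RR}{\mathbb{R}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\E}{\mathop{{}\mathbb{E}}}
\newcommand{\agw}{\alpha_{GW}}
\newcommand{\bgw}{b_{GW}}
\newcommand{\cgw}{c_{GW}}
\newcommand{\eps}{\varepsilon}
\numberwithin{equation}{section}

\begin{document}

\title{Two configurations suffice:\\ a short proof of the MAX BISECTION integrality gap}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The best known algorithms for MAX BISECTION round $\eps$-uncorrelated solutions of a semidefinite program. Brakensiek, Huang, Potechin and Zwick showed that the value of such a solution can exceed the optimum by a factor of $1/0.87853$, so these algorithms cannot match the Goemans--Williamson ratio $\agw\approx0.8785672$ for MAX CUT. Their proof uses a distribution on five configurations, found by computer search and verified with interval arithmetic.

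We give a short proof that can be checked by hand, and that lowers the constant to $0.8785$. We use two configurations. The balance constraint reduces the soundness analysis to an even function of one variable, and the parameters make this function concave. Its maximum is therefore at zero, where it has a closed form. A single sampling step then produces an unweighted graph.
\end{abstract}

\section{Introduction}

In MAX CUT, the task is to split the vertices of a graph into two sides so that as many edges as possible run between them. Goemans and Williamson \cite{GW95} used semidefinite programming (SDP) to approximate this problem within $\agw\approx0.8785672$. Under the Unique Games Conjecture, no efficient algorithm does better \cite{KKMO07,MOO10}.

MAX BISECTION adds the requirement that the two sides have equal size. The first nontrivial approximation ratio, $0.651$, is due to Frieze and Jerrum \cite{FJ97}. Raghavendra and Tan \cite{RT12} reached $0.85$ with the Sum-of-Squares hierarchy. Austrin, Benabbas and Georgiou \cite{ABG16} reached $0.8776$, and conjectured that every ratio below $\agw$ is attainable.

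Brakensiek, Huang, Potechin and Zwick \cite{BHPZ25} proved that the method behind the last two algorithms cannot establish this conjecture. The central inequality in their proof is verified by computer. The purpose of this paper is to give a simpler proof of their theorem, with no computer assistance.

\subsection{Rounding uncorrelated solutions}

The SDP assigns a unit vector $\bv_i$ to each vertex $i$, and an edge $\{i,j\}$ contributes $(1-\bv_i\cdot\bv_j)/2$ to its value. There is also a reference unit vector $\bv_0$. The number $\bv_0\cdot\bv_i$ is called the \emph{bias} of $i$, and the biases must sum to zero. Let $\bv_i^\perp$ be the unit vector in the direction of $\bv_i-(\bv_0\cdot\bv_i)\bv_0$.

Building on \cite{RT12}, the algorithm of \cite{ABG16} first uses the hierarchy to find a solution in which $|\bv_i^\perp\cdot\bv_j^\perp|$ is small on average. It then projects the vectors $\bv_i^\perp$ on a Gaussian direction and compares each projection with a threshold. Low correlation makes the sizes of the two sides concentrate, so thresholds that give balance in expectation give a near-bisection. The analysis compares this cut with the value of the vector solution. An instance with an uncorrelated solution of high value, but no good bisection, limits every analysis of this kind.

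\subsection{Summary of Results}

\begin{theorem}[Main Theorem, ratio form]\label{thm:ratio}
For every $\eps>0$ and every sufficiently large $n$, some $n$-vertex graph has an $\eps$-uncorrelated vector solution that satisfies the triangle inequalities on the edges, such that every bisection cuts less than $0.8785$ times the value of this solution.
\end{theorem}

With $0.87853$ in place of $0.8785$, this is Theorem~1.1 of \cite{BHPZ25}. Their Theorem~3.1 is more precise: it specifies the SDP value and also bounds nearly balanced cuts. Our Theorem~\ref{thm:main} implies both statements. Apart from elementary calculus and probability, the proof uses only Borell's inequality, which is also used in \cite{BHPZ25}.

\subsection{Related Results}

Feige and Schechtman \cite{FS02} obtained the tight integrality gap for MAX CUT by discretizing a geometric graph into cells of equal measure. Gaussian versions of their construction appear in \cite{KO09,OW08}. Austrin \cite{Aus10} showed how to analyze distributions of biased configurations with Borell's inequality. Replacing vertices by clouds in order to remove weights goes back to Crescenzi, Silvestri and Trevisan \cite{CST01}. We use all of these ideas. Configurations with two equal biases, like our first one, arise in the analysis of linear rounding in \cite{ABG16} and in the hardness results of Austrin and Stankovi\'c \cite{AS19} for unbalanced cardinality constraints.

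Our greatest debt is to \cite{BHPZ25}. From that paper we take the notion of a \emph{blueprint}, the idea of putting all vertex weight on two biases so that balance ties their thresholds together, and the use of further biases of weight zero whose thresholds can be optimized out. What is new here is the choice of blueprint and the concavity argument for its soundness.

\subsection{Technical Overview}

\paragraph{The blueprint.} There are three classes of vertices $V_1,V_2,V_3$, each a discretized copy of Gaussian space. The class $V_1$ is $\lambda\approx2.8$ times as large as $V_2$, and $V_3$ has negligible size. A fraction $w\approx0.67$ of the edges lie inside $V_1$, and the rest join $V_2$ to $V_3$. In both cases the endpoints of an edge are negatively correlated Gaussian vectors.

\paragraph{Analyzing the blueprint.} View a cut as a $\pm1$ labeling, and let $t_p$ be its mean on $V_p$. By Borell's inequality, it cuts at most a fraction $F(t_1)$ of the edges inside $V_1$ and a fraction $H(t_2)$ of the others, for explicit even functions $F$ and $H$. The first component favors $t_1=0$, while the second favors $t_2=\pm1$. A bisection has $t_2\approx-\lambda t_1$, so its value is essentially at most
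\[
 S(t)=wF(t)+(1-w)H(\lambda t),\qquad t=t_1 .
\]
Both $F''$ and $H''$ are single exponentials, and we choose $\lambda$ and $w$ so that the negative term of $S''$ dominates everywhere. Thus a bisection gains nothing by unbalancing the classes. The SDP does gain from giving them nonzero biases, and the gain is enough to push the ratio below $0.8785$.

\paragraph{Conversion into a graph.} We split each class into clouds, one for each cell of a partition of Gaussian space, and sample $\lceil n^{5/4}\rceil$ edges independently. A union bound handles all cuts. This replaces the perturbation, weighted-graph and expander steps of \cite{BHPZ25}. Unlike their expander construction, our last step is randomized.

\subsection*{Outline}

Section~\ref{sec:prelim} collects definitions and Gaussian facts. Section~\ref{sec:main} analyzes the blueprint and constructs the graph. Section~\ref{sec:conclusion} mentions what remains open.

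\section{Preliminaries}\label{sec:prelim}

The Goemans--Williamson ratio $\agw=\min_{-1\le b<1}\frac{2\arccos b}{\pi(1-b)}$ is attained at $\bgw\approx-0.6891577$. Put $\cgw=(1-\bgw)/2$. All we need about this constant is that
\begin{equation}\label{eq:cgw}
 0.844578<\cgw<0.844579 .
\end{equation}

\subsection{Facts about Gaussian distributions}

Let $\varphi$ and $\Phi$ be the standard Gaussian density and distribution function, and let $\Psi=2\Phi-1$. The function $\Psi:\RR\to(-1,1)$ is odd and increasing, and is concave on $[0,\infty)$. Standard Gaussian vectors $\bx,\by\in\RR^d$ are \emph{$\rho$-correlated} if their $d$ coordinate pairs are independent, each jointly Gaussian with correlation $\rho$.

For $\rho\in(-1,0)$ and $t,t'\in[-1,1]$, define
\[
 K_\rho(t,t')=\Pr\bigl[\text{exactly one of } X\le\Psi^{-1}(t),\ Y\le\Psi^{-1}(t')\text{ holds}\bigr],
\]
where $X,Y$ are $\rho$-correlated scalars and $\Psi^{-1}(\pm1)=\pm\infty$. This is the probability that two threshold labelings with means $t$ and $t'$ disagree. We have $K_\rho(t,t')=K_\rho(t',t)=K_\rho(-t,-t')$, and Sheppard's formula gives $K_\rho(0,0)=\arccos(\rho)/\pi$.

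\begin{lemma}\label{lem:partial}
The function $K_\rho$ is $\frac12$-Lipschitz in each variable. For $t=\Psi(x)$ and $t'=\Psi(y)$,
\[
 \frac{\partial K_\rho}{\partial t}(t,t')=-\frac12\,\Psi\!\left(\frac{y-\rho x}{\sqrt{1-\rho^2}}\right).
\]
\end{lemma}
\begin{proof}
Differentiating in $x$ gives $\varphi(x)\bigl(\Pr[Y>y\mid X=x]-\Pr[Y\le y\mid X=x]\bigr)$. Given $X=x$, the variable $Y$ is normal with mean $\rho x$ and variance $1-\rho^2$. Dividing by $dt/dx=2\varphi(x)$ gives the formula. The Lipschitz bound follows from $|\Psi|\le1$, symmetry and continuity.
\end{proof}

\begin{theorem}[Borell \cite{Bor85}; see also \cite{Aus10,MN15}]\label{thm:borell}
Let $\rho\in(-1,0)$, and let $\bx,\by\in\RR^d$ be $\rho$-correlated. For all measurable $f,g:\RR^d\to[-1,1]$,
\[
 \E\frac{1-f(\bx)g(\by)}2\le K_\rho\bigl(\E f(\bx),\E g(\by)\bigr).
\]
\end{theorem}

The inequality is usually stated for $[0,1]$-valued functions of given means: for negative $\rho$, the expected product is minimized by indicators of half-spaces $\{x_1\le a\}$ and $\{y_1\le a'\}$. The form above is that statement for $(1+f)/2$ and $(1+g)/2$.

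\subsection{Vector solutions and configurations}

A triple $(b_i,b_j,b_{ij})$ is a \emph{configuration} if it satisfies the \emph{triangle inequalities}
\begin{equation}\label{eq:triangle}
 -1+|b_i+b_j|\le b_{ij}\le1-|b_i-b_j| .
\end{equation}

\begin{definition}[cf.\ \cite{ABG16,BHPZ25}]
Let $G=([n],E)$. Unit vectors $\bv_0,\dots,\bv_n$, with $|\bv_0\cdot\bv_i|<1$ for $i\in[n]$, form an \emph{$\eps$-uncorrelated vector solution} if
\[
 \sum_{i=1}^n\bv_0\cdot\bv_i=0\qquad\text{and}\qquad\frac1{n^2}\sum_{i,j=1}^n|\bv_i^\perp\cdot\bv_j^\perp|<\eps .
\]
The \emph{value} of the solution is $\sum_{\{i,j\}\in E}(1-\bv_i\cdot\bv_j)/2$. It \emph{satisfies the triangle inequalities on the edges} if $(\bv_0\cdot\bv_i,\bv_0\cdot\bv_j,\bv_i\cdot\bv_j)$ is a configuration for each $\{i,j\}\in E$.
\end{definition}

Writing $b_i=\bv_0\cdot\bv_i$, we have
\begin{equation}\label{eq:pairwise}
 \bv_i\cdot\bv_j=b_ib_j+\rho\sqrt{(1-b_i^2)(1-b_j^2)},\qquad\text{where }\rho=\bv_i^\perp\cdot\bv_j^\perp .
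\end{equation}
We call $\bv_i\cdot\bv_j$ the \emph{pairwise bias} and $\rho$ the \emph{relative pairwise bias}. A \emph{blueprint} consists of a distribution on configurations, which describes the edges, and a mean-zero distribution on their biases, which describes the vertices.

\section{A gap from two configurations}\label{sec:main}

\begin{theorem}\label{thm:main}
Let $\eps>0$. For every sufficiently large $n$ there is a simple unweighted graph $G=([n],E)$, with $E\ne\emptyset$, such that:
\begin{enumerate}[(a)]
\item $G$ has an $\eps$-uncorrelated vector solution in $\RR^{n+1}$ that satisfies the triangle inequalities on the edges and has value at least $0.84458\,|E|$.
\item Whenever $(\frac12-\eps)n\le|A|\le(\frac12+\eps)n$, at most $(0.74196+2\eps)|E|$ edges join $A$ to $[n]\setminus A$.
\end{enumerate}
\end{theorem}

By \eqref{eq:cgw}, we have $0.84458>\cgw$ and $0.74196<0.8785\,\cgw$. So the value in (a) exceeds $\cgw|E|$, and the bound in (b) is below $(0.8785\,\cgw+2\eps)|E|$. This gives \cite[Theorem~3.1]{BHPZ25}. Theorem~\ref{thm:ratio} follows by applying Theorem~\ref{thm:main} with $\min(\eps,10^{-6})$, since $0.741962<0.8785\cdot0.84458$.

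\subsection{The blueprint}

Set
\[
 \lambda=\sqrt{63/8},\qquad w=0.6704,\qquad\rho_1=-\tfrac{21}{29},\qquad\rho_2=-\sqrt{3/8}.
\]
The blueprint is shown in Table~\ref{tab:blueprint}. Its mean bias is zero because $b_2=-\lambda b_1$. The pairwise biases $b_{11}$ and $b_{23}$ are defined from $\rho_1$ and $\rho_2$ by \eqref{eq:pairwise}.

\begin{table}[ht]
\centering
\begin{tabular}{lc}
bias & vertex weight\\ \hline
$b_1=3/20$ & $\lambda/(1+\lambda)$\\
$b_2=-3\lambda/20$ & $1/(1+\lambda)$\\
$b_3=3/5$ & $0$
\end{tabular}
\qquad
\begin{tabular}{ccc}
configuration & probability & relative pairwise bias\\ \hline
$(b_1,b_1,b_{11})$ & $w$ & $\rho_1$\\
$(b_2,b_3,b_{23})$ & $1-w$ & $\rho_2$
\end{tabular}
\caption{The blueprint.}\label{tab:blueprint}
\end{table}

\begin{lemma}[Completeness]\label{lem:complete}
Both configurations satisfy \eqref{eq:triangle} with slack greater than $0.014$, and
\[
 c:=w\,\frac{1-b_{11}}2+(1-w)\,\frac{1-b_{23}}2>0.84458 .
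\]
\end{lemma}
\begin{proof}
Substituting in \eqref{eq:pairwise} gives
\[
 b_{11}=-\frac{159}{232}=-0.68534\ldots,\qquad b_{23}=-\frac{9\lambda}{100}-\frac{\sqrt{7899}}{200}.
\]
From $2.80624<\lambda<2.8063$ and $88.876<\sqrt{7899}<88.877$ we get $-0.697<b_{23}<-0.69694$. The range that \eqref{eq:triangle} allows for $b_{11}$ is $[-0.7,1]$. Since $-0.43<b_2<-0.42$, the range for $b_{23}$ contains $[-0.82,-0.03]$. Finally,
\[
 2c-1>0.6704\cdot0.68534+0.3296\cdot0.69694>0.68916 .\qedhere
\]
\end{proof}

The next lemma is the heart of the proof.

\begin{lemma}[Soundness]\label{lem:sound}
Let $s=\bigl(w\arccos\rho_1+(1-w)\arccos\rho_2\bigr)/\pi$. Then $s<0.74196$, and for all $t_1,t_2,t_3\in[-1,1]$,
\[
 wK_{\rho_1}(t_1,t_1)+(1-w)K_{\rho_2}(t_2,t_3)\le s+\tfrac14|\lambda t_1+t_2| .
\]
\end{lemma}
\begin{proof}
Let $F(t)=K_{\rho_1}(t,t)$ and $H(t)=\max_{t'\in[-1,1]}K_{\rho_2}(t,t')$. Both functions are even and $1$-Lipschitz. Put
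\[
 k_1=\sqrt{\frac{1-\rho_1}{1+\rho_1}}=\frac52,\qquad k_2=\frac{\sqrt{1-\rho_2^2}}{|\rho_2|}=\sqrt{\frac53}.
\]
The constants $\lambda$ and $w$ were chosen so that
\begin{equation}\label{eq:design}
 \lambda^2(k_2^2-1)=k_1^2-1\qquad\text{and}\qquad\tfrac12(1-w)\lambda^2k_2\le wk_1 .
\end{equation}
Indeed, both sides of the equality are $21/4$, and the inequality holds because $1.2978\,k_2<1.2978\cdot1.291<1.676$.

\emph{Derivatives.} Let $t=\Psi(x)$. Lemma~\ref{lem:partial} gives $F'(t)=-\Psi(k_1x)$. By the same lemma and symmetry, the derivative of $K_{\rho_2}(t,t')$ with respect to $t'=\Psi(y)$ has the sign of $\rho_2y-x$. As $\rho_2<0$, the maximum defining $H(t)$ is attained at $y=x/\rho_2$. In particular $H(0)=K_{\rho_2}(0,0)$. The derivative in $t'$ vanishes at the maximizer, so the chain rule gives
\[
 H'(t)=-\frac12\,\Psi\!\left(\frac{x/\rho_2-\rho_2x}{\sqrt{1-\rho_2^2}}\right)=\frac12\,\Psi(k_2x).
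\]
Since $\frac{d}{dt}\Psi(kx)=k\varphi(kx)/\varphi(x)$, we obtain
\[
 F''(t)=-k_1e^{-(k_1^2-1)x^2/2},\qquad H''(t)=\tfrac12k_2e^{-(k_2^2-1)x^2/2}.
\]

\emph{Concavity.} Define $S(t)=wF(t)+(1-w)H(\lambda t)$ for $|t|\le1/\lambda$. At an interior point, write $t=\Psi(x)$ and $\lambda t=\Psi(z)$. Since $\Psi$ is concave on $[0,\infty)$, $\Psi(0)=0$ and $\lambda>1$, we have $\Psi(\lambda|x|)\le\lambda\Psi(|x|)=\Psi(|z|)$. Hence $|z|\ge\lambda|x|$, and \eqref{eq:design} yields
\begin{align*}
 S''(t)&=\tfrac12(1-w)\lambda^2k_2\,e^{-(k_2^2-1)z^2/2}-wk_1\,e^{-(k_1^2-1)x^2/2}\\
 &\le\Bigl(\tfrac12(1-w)\lambda^2k_2-wk_1\Bigr)e^{-(k_1^2-1)x^2/2}\;\le\;0 .
\end{align*}
Thus $S$ is continuous, even and concave, and so $S(t)\le S(0)=s$ throughout its domain. Because $F$ is even and $1$-Lipschitz,
\[
 wF(t_1)+(1-w)H(t_2)\le S(t_2/\lambda)+w\,|t_1+t_2/\lambda|\le s+\frac w\lambda\,|\lambda t_1+t_2| .
\]
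As $w/\lambda<\frac14$, this proves the stated inequality.

\emph{The value at zero.} From $\tan(\pi-\arccos\rho_1)=\frac{20}{21}$ and $\cos(2\arccos\rho_2)=-\frac14$ we get
\[
 \arccos\rho_1=\frac{3\pi}4+\arctan\frac1{41},\qquad\arccos\rho_2=\frac{3\pi}4-\frac12\arcsin\frac14 .
\]
For $0\le u\le 1$ we have $\arctan u\le u$ and $\arcsin u\ge u+u^3/6$. Therefore
\[
 s\le\frac34-\frac1\pi\left(0.3296\cdot\frac{97}{768}-\frac{0.6704}{41}\right)<\frac34-\frac{0.02527}{3.1416}<0.74196 .\qedhere
\]
\end{proof}

\subsection{Discretizing Gaussian space}

\begin{lemma}\label{lem:cells}
For every $\delta>0$ there are a dimension $d$, a partition of $\RR^d$ into finitely many cells of equal Gaussian measure, and a map $\bu:\RR^d\to\mathbb S^{d-1}$ that is constant on each cell, such that for each $\rho\in\{0,\rho_1,\rho_2\}$ and $\rho$-correlated $\bx,\by$,
\[
 \E\bigl|\bu(\bx)\cdot\bu(\by)-\rho\bigr|<\delta .
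\]
\end{lemma}
\begin{proof}
By the law of large numbers, $\bx\cdot\by/(\|\bx\|\|\by\|)\to\rho$ in probability as $d\to\infty$. This quantity is bounded, so we can fix $d$ for which the three inequalities hold with $\bx/\|\bx\|$ in place of $\bu(\bx)$.

Now divide each axis into $L$ intervals of equal Gaussian measure, and take the $L^d$ resulting boxes as cells. On each box, let $\bu$ be the normalization of some nonzero point of the box. As $L\to\infty$, the box containing a given $\bx\ne0$ shrinks to $\bx$, so $\bu(\bx)\to\bx/\|\bx\|$. By bounded convergence, a large enough $L$ works.
\end{proof}

\subsection{Sampling an unweighted graph}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Since $c>0.84458$ and $s<0.74196$, we can choose $0<\delta<\min(\eps,\frac1{300})$ with
\begin{equation}\label{eq:delta}
 c-302\delta>0.84458\qquad\text{and}\qquad\frac{s+2\eps+2\delta}{1-300\delta}<0.74196+2\eps .
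\end{equation}
Fix the cells and the map $\bu$ from Lemma~\ref{lem:cells}. All asymptotic notation below refers to $n\to\infty$ with these choices fixed.

\paragraph{Vertices and vectors.} Partition $[n]$ into classes $V_1,V_2,V_3$ with $|V_2|=\lceil n/(1+\lambda)\rceil$ and $|V_3|=\lceil\sqrt n\,\rceil$. Split each class into \emph{clouds}, one per cell, whose sizes differ by at most one. Write $V_p(\bx)$ for the cloud of $V_p$ that belongs to the cell containing $\bx$. Set
\[
 \beta_1=b_1,\qquad\beta_3=b_3,\qquad\beta_2=-\frac{b_1|V_1|+b_3|V_3|}{|V_2|}=b_2+o(1).
\]
Take a unit vector $\bv_0\in\RR^{n+1}$ orthogonal to a copy of $\RR^d$, and give each $i\in V_p(\bx)$ the vector
\[
 \bv_i=\beta_p\bv_0+\sqrt{1-\beta_p^2}\;\bu(\bx).
\]
The biases sum to zero by the choice of $\beta_2$, and $\bv_i^\perp=\bu(\bx)$. The cell of a uniformly random vertex is uniformly distributed up to an error $o(1)$. So Lemma~\ref{lem:cells} with $\rho=0$ shows that the average of $|\bv_i^\perp\cdot\bv_j^\perp|$ is at most $\delta+o(1)<\eps$.

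\paragraph{One random pair.} Let $(p,q,\rho)$ be $(1,1,\rho_1)$ with probability $w$, and $(2,3,\rho_2)$ otherwise. Draw $\rho$-correlated $\bx,\by$, and then choose $i\in V_p(\bx)$ and $j\in V_q(\by)$ uniformly and independently. By \eqref{eq:pairwise},
\[
 |\bv_i\cdot\bv_j-b_{pq}|\le|\bu(\bx)\cdot\bu(\by)-\rho|+o(1).
\]
Lemmas~\ref{lem:complete} and~\ref{lem:cells} now have two consequences for large $n$. First,
\begin{equation}\label{eq:pair-value}
 \E\frac{1-\bv_i\cdot\bv_j}2\ge c-\delta .
\end{equation}
Second, the pair can violate a triangle inequality only if $|\bu(\bx)\cdot\bu(\by)-\rho|>0.01$. By Markov's inequality, this has probability at most $100\delta$.

Next fix a labeling $\sigma:[n]\to\{-1,1\}$ with $|\sum_i\sigma_i|\le2\eps n$. These labelings correspond exactly to the sets $A$ in part (b). Let $f_p(\bx)$ be the average of $\sigma$ on $V_p(\bx)$, and let $t_p$ be the Gaussian mean of $f_p$. The cells have equal measure and the clouds in a class have nearly equal size, so $t_p$ is within $o(1)$ of the average of $\sigma$ on $V_p$. It follows that
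\[
 \frac{|\lambda t_1+t_2|}{1+\lambda}\le2\eps+o(1),
\]
uniformly in $\sigma$. Given $p,q,\bx,\by$, the probability that $\sigma_i\ne\sigma_j$ is $(1-f_p(\bx)f_q(\by))/2$. Theorem~\ref{thm:borell}, Lemma~\ref{lem:sound} and $1+\lambda<4$ therefore give, for large $n$,
\begin{equation}\label{eq:pair-cut}
 \Pr[\sigma_i\ne\sigma_j]\le wK_{\rho_1}(t_1,t_1)+(1-w)K_{\rho_2}(t_2,t_3)\le s+2\eps+\delta .
\end{equation}

\paragraph{The edges.} Draw $m=\lceil n^{5/4}\rceil$ such pairs independently. By Hoeffding's inequality, an average of $m$ independent $[0,1]$-valued variables deviates from its mean by more than $\delta$ in a given direction with probability at most $e^{-2\delta^2m}$. Apply this to \eqref{eq:pair-value}, and to \eqref{eq:pair-cut} for each $\sigma$. With probability at least $1-(2^n+1)e^{-2\delta^2m}=1-o(1)$, both of the following hold:
\begin{enumerate}[(i)]
\item the values $(1-\bv_i\cdot\bv_j)/2$ of the samples sum to at least $(c-2\delta)m$;
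\item every $\sigma$ as above cuts at most $(s+2\eps+2\delta)m$ samples.
\end{enumerate}

Call a sample \emph{bad} if it violates a triangle inequality, has $i=j$, or repeats an earlier unordered pair. Clouds have size $\Omega(n)$ in $V_1$ and $V_2$, and $\Omega(\sqrt n)$ in $V_3$. Hence $i=j$ has probability $O(1/n)$, and any particular pair has probability $O(n^{-3/2})$. A sample is thus bad with probability at most $100\delta+O(1/n)+O(mn^{-3/2})=100\delta+o(1)$. By Markov's inequality, with probability at least $\frac23-o(1)$,
\begin{enumerate}
\item[(iii)] at most $300\delta m$ samples are bad.
\end{enumerate}

Fix an outcome satisfying (i)--(iii), and let $E$ consist of the samples that are not bad. The graph is simple, the triangle inequalities hold on its edges, and $(1-300\delta)m\le|E|\le m$. Each discarded sample has value at most one, so the vector solution has value at least $(c-302\delta)m\ge(c-302\delta)|E|$. By (ii), every set $A$ in part (b) cuts at most $\frac{s+2\eps+2\delta}{1-300\delta}|E|$ edges. Parts (a) and (b) now follow from \eqref{eq:delta}.
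\end{proof}

\section{Conclusion}\label{sec:conclusion}

The separation of \cite{BHPZ25} already occurs for a blueprint with two configurations, and its soundness reduces to the two conditions in \eqref{eq:design}. Two questions are left untouched by our proof.

\begin{enumerate}
\item What is the worst ratio between the best bisection and the value of an uncorrelated solution? It lies between the $0.8776$ of \cite{ABG16} and $0.8785$. Our parameters were chosen for ease of checking, and we make no claim that they are optimal.
\item Can the gap be turned into a hardness result, as asked in \cite{BHPZ25}? Ghoshal and Lee \cite{GL23} study such reductions for problems with global constraints. Theorem~\ref{thm:main} does not by itself refute the conjecture of \cite{ABG16}.
\end{enumerate}

\end{document}
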